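\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\Orb}{\operatorname{Orb}}

\title{Exact spectral norm asymptotics\\ for block Markov chain random matrices}
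\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the leading term of the spectral norm of the centered transition count matrix $\hat N-\E[\hat N]$ of a Block Markov Chain (BMC) on $n$ states, for every path length $T_n=\omega(n)$, both with and without trimming of the most visited states. Sanders and Senen--Cerda bounded this norm up to a constant factor, and Van Werde and Sanders found the constant when $T_n=\omega(n\ln^4n)$. We prove that their constant is the limit for the untrimmed matrix if and only if $\liminf T_n/(n\ln n)\geq\beta_*$, for an explicit $\beta_*$, and we find the norm everywhere below this threshold. The norm of the trimmed matrix, divided by $\sqrt{T_n/n}$, follows a staircase. It has an explicit limit between any two consecutive scales $T_n\asymp n(\ln n)^{1/j}$, $j=1,2,\ldots$, and our formula also covers the transitions at these scales.
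\end{abstract}

\section{Introduction}
\label{sec:intro}

Spectral methods for community detection treat a data matrix as a low-rank signal plus noise. The order of the spectral norm of the noise suffices to prove that such methods are consistent. Its exact value says more: it is the level above which a singular value can no longer be attributed to noise.

For the Erd\H{o}s--R\'enyi graph with $n$ vertices and mean degree $d$, this value is known. The centered adjacency matrix has norm $(2+o(1))\sqrt d$ when $\ln n\ll d\ll n$ \cite{BBK20}, and its norm is asymptotic to the square root of the maximum degree when $d\ll\ln n$ \cite{KS03,BBK19}. Outliers first appear at $d=\ln n/(\ln4-1)$ \cite{ADK21,TY21}. Removing the vertices of high degree restores the order $\sqrt d$ \cite{FO05,LLV17}.

Less is known for the Block Markov Chain (BMC) of \cite{SPY20}. Here the data are the transition counts of one path of length $T_n$, and the entries of the matrix are dependent. Sanders and Senen--Cerda \cite[Theorem~3]{SS23} proved that the noise has norm $O_{\Prob}(\sqrt{T_n/n})$ if $T_n=\Omega(n\ln n)$, and that this bound holds for all $T_n=\omega(n)$ after the most visited states are trimmed. Van Werde and Sanders \cite[Theorem~3.5]{VS23} identified the constant when $T_n=\omega(n\ln^4n)$. This leaves out the critical regime $T_n\asymp n\ln n$, and every regime in which a state is actually trimmed.

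This paper replaces both bounds of \cite[Theorem~3]{SS23} by an asymptotic equality that holds for all $T_n=\omega(n)$.

\subsection{Block Markov Chains}

The state space $[n]$ is divided into clusters $\cV_1,\ldots,\cV_K$, and $\sigma(x)$ denotes the cluster of state $x$. The parameters are a probability vector $\alpha$ on $[K]$ and a stochastic $K\times K$ matrix $p$.

\begin{assumption}
\label{ass:main}
The parameters $K,\alpha,p$ do not depend on $n$, all entries of $\alpha$ and $p$ are positive, and $|\cV_k|/n\to\alpha_k$ for every $k$. Moreover, $d:=T_n/n\to\infty$.
\end{assumption}

This is the setting of \cite{SS23}, except that $p$ need not have full rank. The BMC has transition matrix $P_{xy}=p_{\sigma(x)\sigma(y)}/|\cV_{\sigma(y)}|$. Its stationary distribution is $\Pi_x=\pi_{\sigma(x)}/|\cV_{\sigma(x)}|$, where $\pi$ is the stationary distribution of $p$. For a path $X_0,\ldots,X_{T_n}$ with $X_0\sim\Pi$, let
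\[
\hat N_{xy}=\#\{0\leq t<T_n: X_t=x,\ X_{t+1}=y\},\qquad N_{xy}=\E[\hat N_{xy}]=T_n\Pi_xP_{xy}.
\]

Fix $\gamma\in(0,\infty]$. Let $\Gamma^{\mathrm c}$ consist of the $\lfloor n\e^{-\gamma d}\rfloor$ states with the largest column sums in $\hat N$, with ties broken in any way. The \emph{trimmed matrix} $\hat N_\Gamma$ is obtained by setting the rows and columns in $\Gamma^{\mathrm c}$ to zero. The choice $\gamma=\infty$ gives $\hat N_\Gamma=\hat N$, and $\gamma=1$ gives the trimming of \cite{SS23}.

\subsection{Spectral norm in BMCs}
\label{sec:results}

We first define the deterministic quantity that describes the norm. A \emph{type} is a pair $a=(k,\pm)$ with $k\in[K]$. The sign is its \emph{side}: $+$ stands for rows and $-$ for columns. Define a $2K\times2K$ matrix $S$ by
\[
S_{(k,+),(l,-)}=\frac{\pi_kp_{kl}}{\alpha_k},\qquad S_{(k,-),(l,+)}=\frac{\pi_lp_{lk}}{\alpha_k},
\]
and $S_{ab}=0$ if $a$ and $b$ are on the same side. Row $(k,\pm)$ sums to $\pi_k/\alpha_k$. Put
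\begin{equation}
\nu=\max_k\frac{\pi_k}{\alpha_k},\qquad
\m=\inf_{w\in(0,\infty)^{2K}}\max_a\Bigl\{\frac1{w_a}+(Sw)_a\Bigr\}\in(0,2\sqrt\nu].
\label{eq:m}
\end{equation}
For $\lambda>\m$, let $g=g(\lambda)$ be the smallest positive solution (see Lemma~\ref{lem:qve}) of
\begin{equation}
\frac1{g_a}+(Sg)_a=\lambda\qquad\text{for all types }a.
\label{eq:qve}
\end{equation}

Write $\phi_\mu(z)=z\ln(z/\mu)-z+\mu$ for the Poisson rate function. Let $\delta>\nu$ solve $\phi_\nu(\delta)=\gamma$, with $\delta=\infty$ if $\gamma=\infty$. Trimming will amount to a cap of about $\delta d$ on the number of visits. A \emph{profile} for a type $a$ is a nonnegative vector $\xi$ indexed by the $K$ types on the opposite side. Its size is $|\xi|=\sum_b\xi_b$ and its cost is $I_a(\xi)=\sum_b\phi_{S_{ab}}(\xi_b)$. The function $I_a$ is convex, and it vanishes only at the typical profile $S_a=(S_{ab})_b$.

\begin{definition}
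\label{def:cost}
For $\lambda>\m$, define sets of pairs $(s,c)$, called \emph{load} and \emph{cost}, by
\begin{align*}
\cC_1^\pm&=\bigl\{\bigl(\langle\xi,g(\lambda)\rangle,\ I_a(\xi)\bigr): a\text{ is on side }\pm,\ \xi\text{ is a profile for }a,\ |\xi|\leq\delta\bigr\},\\
\cC_{j+1}^\pm&=\Bigl\{\Bigl(\sum_i\frac{\mu_i}{\lambda-s_i},\ \sum_i\mu_ic_i\Bigr):(s_i,c_i)\in\cC_j^\mp,\ \mu_i\geq0,\ \sum_i\mu_i\leq\delta\Bigr\},
\end{align*}
where the sums are finite. The recursion stops at the first $j$ for which $\cC_j=\cC_j^+\cup\cC_j^-$ contains a load $s\geq\lambda$. Call this index $h(\lambda)$, and put
\[
J(\lambda)=\inf\{c:(s,c)\in\cC_{h(\lambda)},\ s\geq\lambda\},\qquad \Phi_n(\lambda)=J(\lambda)\,d^{h(\lambda)}.
\]
If the recursion never stops, put $h(\lambda)=\Phi_n(\lambda)=\infty$. Finally, let
\[
\Lambda_n=\inf\{\lambda>\m:\Phi_n(\lambda)\geq\ln n\}.
\]
\end{definition}

The functions $h$ and $J$ depend only on $(\alpha,p,\gamma)$. Informally, a singular value $\lambda\sqrt d$ requires a tree of transitions whose first $h(\lambda)$ generations are atypical. The cheapest such tree is found at a given state with probability about $\e^{-\Phi_n(\lambda)}$, and there are $n$ states to try. Our first result makes this precise.

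\begin{proposition}
\label{prop:lower}
Suppose that Assumption~\ref{ass:main} holds and that $d\leq\ln^5n$. For all fixed $m\geq1$ and $\eps>0$, with probability tending to one, the $m$th largest singular values satisfy
\[
\min\{\sigma_m(\hat N_\Gamma),\ \sigma_m(\hat N_\Gamma-N)\}\geq(1-\eps)\Lambda_n\sqrt d.
\]
\end{proposition}

Our main result is that this lower bound is the true value.

\begin{theorem}
\label{thm:main}
Under Assumption~\ref{ass:main}, for every $\gamma\in(0,\infty]$,
\[
\|\hat N_\Gamma-N\|=(1+\oP(1))\,\Lambda_n\sqrt{T_n/n}.
\]
\end{theorem}

We prove Theorem~\ref{thm:main} for $d\leq\ln^5n$. For larger $d$ it reduces to \cite[Theorem~3.5]{VS23}, which we cite. The next corollary evaluates $\Lambda_n$ in the main regimes.

\begin{corollary}
\label{cor:regimes}
Under Assumption~\ref{ass:main} the following hold, with all limits in probability.
\begin{enumerate}
\item Let $\gamma=\infty$ and $\beta_*=1/\lim_{\lambda\downarrow\m}J(\lambda)$. Then $0<\beta_*<\infty$, and
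\[
\frac{\|\hat N-N\|}{\sqrt d}\to\m\quad\text{if and only if}\quad\liminf_{n\to\infty}\frac{T_n}{n\ln n}\geq\beta_*.
\]
If $T_n/(n\ln n)\to\beta\in(0,\beta_*)$, then the limit is $\inf\{\lambda>\m:J(\lambda)\geq1/\beta\}$, which exceeds $\m$.
\item If $T_n=o(n\ln n)$, then
\[
\|\hat N-N\|=(1+\oP(1))\sqrt\Delta,\qquad\text{where}\quad\Delta=\frac{\ln n}{\ln((\ln n)/d)}.
\]
In particular, $\|\hat N-N\|=O_{\Prob}(\sqrt d)$ holds only if $T_n=\Omega(n\ln n)$.
\item Let $\gamma<\infty$. If $d^j\ll\ln n\ll d^{j+1}$ for an integer $j\geq0$, then
\[
\frac{\|\hat N_\Gamma-N\|}{\sqrt d}\to\lambda_j:=\inf\{\lambda>\m:h(\lambda)>j\}.
\]
If $d=(\ln n)^{o(1)}$, then the limit is $2\sqrt\delta$.
\end{enumerate}
\end{corollary}

We also obtain the exact size of the singular values that \cite[Corollary~4]{SS23} bounds by $O_{\Prob}(\sqrt d)$.

\begin{corollary}
\label{cor:singular}
If Assumption~\ref{ass:main} holds and $d\leq\ln^5n$, then $\sigma_i(\hat N_\Gamma)=(1+\oP(1))\Lambda_n\sqrt d$ for every fixed $i>K$.
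\end{corollary}

The upper bound has three steps. First, deleting a very small set of rows and columns brings the norm down to about $\m\sqrt d$. For independent entries this statement fails with such small probability that a crude change of measure transfers it to the BMC. Second, the neighborhood of the deleted set is almost a forest. This gives a bound of the form \eqref{eq:m}, with the observed counts in place of $S$. Third, we construct weights for that bound by running the recursion of Definition~\ref{def:cost} on the observed counts.

\subsection{Related literature}

The first norm bound for BMCs is in \cite{SPY20}, and \cite{SS23} removed a logarithmic factor from it using the method of \cite{FO05}. The limiting singular value distribution is found in \cite{SV23,VS23}. The result closest to ours is \cite[Theorem~3.5]{VS23}, which is proved by comparison with a Gaussian matrix. Formula \eqref{eq:m} is a case of Lehner's formula \cite{Leh99}, and \eqref{eq:qve} is the quadratic vector equation \cite{AEK19}.

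For independent entries, the analog of Corollary~\ref{cor:regimes}(a) is due to Alt, Ducatez and Knowles \cite{ADK21} and to Tikhomirov and Youssef \cite{TY21} for homogeneous graphs, and to Dumitriu, Wang, Wang and Zhu \cite{DWWZ25} for homogeneous bipartite graphs. Analogs of Corollary~\ref{cor:regimes}(b) are in \cite{KS03,BBK19}. The idea that outliers are produced by trees around atypical vertices comes from these works. With several clusters, the whole profile of a vertex matters and not just its degree. We know of no earlier result like Corollary~\ref{cor:regimes}(c), even for independent entries.

Several tools are borrowed. Section~\ref{sec:bulk} uses the nonbacktracking method of Benaych-Georges, Bordenave and Knowles \cite{BBK20}, and Lemma~\ref{lem:nb} adapts their path count to a weaker condition on the variances. Lemma~\ref{lem:poisson} starts from the classical representation of a Markov chain by independent stacks of jumps \cite{Bil61}. Applying a bounded differences inequality to the size of a smallest deletion set is a device from random graph coloring \cite{Luc91}. Bounding a spectral radius through an orientation of small outdegree goes back to \cite{Hay06}, and the existence of such orientations to \cite{Hak65}. Cutting a vector at a layer of small mass, as in Section~\ref{sec:weights}, is a standard localization argument.

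\paragraph{Structure.} Section~\ref{sec:properties} collects properties of $\Lambda_n$ and of the sample path. Section~\ref{sec:upper} proves the upper bound and Theorem~\ref{thm:main}, and Section~\ref{sec:corollaries} derives the corollaries. Section~\ref{sec:lower} proves Proposition~\ref{prop:lower}, using only Section~\ref{sec:properties}. Section~\ref{sec:numerical} evaluates the constants in an example. The appendices contain the proofs of the lemmas of Sections~\ref{sec:properties} and~\ref{sec:upper}.

\section{Properties of BMCs}
\label{sec:properties}

The lemmas of this section are proved in Appendix~\ref{app:properties}.

\paragraph{Notation.} We write $T=T_n$, and \emph{whp} means with probability tending to one. The constants $C,\mathfrak c>0$ do not depend on $n$ and may change from line to line. Inequalities between vectors are entrywise. For a square matrix $M$, we obtain $M[U]$ by setting the rows and columns outside $U$ to zero. The \emph{dilation} of $M$ is $\bigl(\begin{smallmatrix}0&M\\M^{\mathrm T}&0\end{smallmatrix}\bigr)$. Its eigenvalues are $\pm\sigma_i(M)$.

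Let $G$ be the bipartite multigraph on $[n]\times\{+,-\}$ that has one edge between $(X_t,+)$ and $(X_{t+1},-)$ for every $0\leq t<T$. Its adjacency matrix $A$ is the dilation of $\hat N$. The dilations of $\hat N_\Gamma$ and $N$ are denoted by $A_\Gamma$ and $\bar A$. The vertex $v=(x,\pm)$ has type $a(v)=(\sigma(x),\pm)$, and it is \emph{retained} if $x\in\Gamma$. The vertices $(x,+)$ and $(x,-)$ are \emph{twins}. Their degrees differ by at most one. A vector indexed by types is extended to vertices by $g_v=g_{a(v)}$. Note that
\begin{equation}
\bar A_{uv}=O(d/n),\qquad\sum_{v:\,a(v)=b}\bar A_{uv}=(1+o(1))\,d\,S_{a(u)b}.
\label{eq:mean}
\end{equation}
The profile $\xi_v$ of $v$ lists the numbers of edges of $G$ from $v$ to each type, divided by $d$. The cost of $v$ is $c_v=I_{a(v)}(\xi_v)$.

\subsection{Asymptotic properties of \texorpdfstring{$\Lambda_n$}{Lambda}}

For $\lambda>0$, consider the iteration
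\begin{equation}
g^{(0)}=0,\qquad g^{(i+1)}_a=\frac1{\lambda-(Sg^{(i)})_a}.
\label{eq:iteration}
\end{equation}
It \emph{breaks down} at the first $R$ for which $(Sg^{(R)})_a\geq\lambda$ for some $a$.

\begin{lemma}
\label{lem:qve}
If $\lambda<\m$, then \eqref{eq:iteration} breaks down. If $\lambda>\m$, then $g^{(i)}$ increases to a positive solution $g(\lambda)$ of \eqref{eq:qve}, and $g(\lambda)\leq w$ for every $w>0$ with $1/w+Sw\leq\lambda$. In particular, $g(\lambda)$ is nonincreasing in $\lambda$.
\end{lemma}

\begin{lemma}
\label{lem:J}
The functions $h$ and $J$ have the following properties.
\begin{enumerate}
\item If $\gamma=\infty$, then $h\equiv1$. If $\gamma<\infty$, then $h$ is nondecreasing, and $h(\lambda)<\infty$ exactly when $\lambda<2\sqrt\delta$.
\item On each set $\{h=j\}$ with $j<\infty$, the infimum defining $J$ is attained, and $J$ is positive and strictly increasing. If $\gamma<\infty$, it is also bounded there.
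\item If $\gamma=\infty$, then $\lim_{\lambda\downarrow\m}J(\lambda)>0$, and $J(\lambda)\sim\lambda^2\ln(\lambda^2)$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

Convergence in probability can be checked along subsequences. We will therefore use $\Lambda_n$ through the next lemma.

\begin{lemma}
\label{lem:Lambda}
Suppose that $\Lambda_n\to\Lambda\in[\m,\infty]$ along a subsequence. Along this subsequence:
\begin{enumerate}
\item if $\lambda>\Lambda$ and $h(\lambda)<\infty$, then $\limsup\,(\ln n)/\Phi_n(\lambda)<1$;
\item if $\m<\lambda<\Lambda$, then $h(\lambda)<\infty$ and $\limsup\Phi_n(\lambda)/\ln n<1$;
\item $\Lambda=\infty$ if and only if $\gamma=\infty$ and $d=o(\ln n)$, and in that case $d\Lambda_n^2\sim\Delta$.
\end{enumerate}
\end{lemma}

\subsection{Exploring the sample path}
\label{sec:exploration}

\emph{From here on we assume that $d\leq\ln^5n$, except in Sections~\ref{sec:proof_main} and~\ref{sec:corollaries} and Appendix~\ref{app:deterministic}.}

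The \emph{cluster path} $(\sigma(X_t))_{t\leq T}$ is a stationary ergodic Markov chain on $[K]$, so its transition counts have variance $O(T)$. Hence, whp,
\begin{equation}
\bigl|\#\{t<T:\sigma(X_t)=k,\ \sigma(X_{t+1})=l\}-T\pi_kp_{kl}\bigr|\leq\sqrt{T\ln n}\qquad\text{for all }k,l.
\label{eq:clusterpath}
\end{equation}
Except in Lemma~\ref{lem:poisson} and its application, we prove whp statements conditionally on a cluster path satisfying \eqref{eq:clusterpath}. All estimates are uniform over such paths. Under this conditioning the $X_t$ are independent and uniform on their clusters.

To \emph{open} a vertex $(x,\pm)$ is to reveal all times at which the path visits $x$. The state $x$ is then \emph{opened} and these times are \emph{covered}. An exploration may open a vertex of any unopened state. It may also follow the edge of a known vertex $(x,\pm)$ that belongs to a visit time $t$ of $x$. This edge leads to $(X_{t\pm1},\mp)$. If $t\pm1$ is covered, then that vertex and its visit times are already known. Otherwise we open it, and call $t\pm1$ its \emph{entry time}. Our explorations open at most $n/\ln^7n$ states. They are halted if a state with more than $\ln^6n$ visits is found, which whp does not happen by Lemma~\ref{lem:degrees}(a). Before every step, therefore, $o(n)$ states are opened and $o(T)$ times are covered.

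Given the past of the exploration, the $X_t$ at uncovered times are independent and uniform on the unopened states of their clusters. A newly opened state of cluster $k$ is thus visited at each uncovered time of that cluster, other than the entry time, independently with probability $(1+o(1))/(\alpha_kn)$. With \eqref{eq:clusterpath}, this gives the following.

\begin{enumerate}[label=(E)]
\item When a vertex of type $a$ is opened, let $Z_b$ be its number of edges to type $b$, not counting the edge by which it was entered. Given the past, the $Z_b$ are independent binomials with success probability $O(1/n)$ and means $(1+o(1))dS_{ab}$. Given also the $Z_b$, the corresponding visit times form independent uniform subsets of disjoint sets of $\Theta(T)$ times.
\end{enumerate}

Let $Z$ be a binomial with success probability $O(1/n)$ and mean $\mu'=(1+o(1))\mu$, where $\mu=\Theta(d)$. Chernoff's bound and Stirling's formula give
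\begin{gather}
\Prob[Z\geq z]\leq\e^{-\phi_{\mu'}(z)}\ \text{ for }z\geq\mu',\qquad\Prob[Z\leq z]\leq\e^{-\phi_{\mu'}(z)}\ \text{ for }0\leq z\leq\mu',\label{eq:chernoff}\\
\Prob[Z=z]\geq\e^{-\phi_{\mu'}(z)-o(z+d)}\ \text{ for integers }0\leq z\leq\ln^6n.\label{eq:stirling}
\end{gather}
Moreover, uniformly in $z\geq0$ and $\iota\in[0,1]$,
\begin{equation}
\phi_\mu(z+\iota)=\phi_{\mu'}(z)+o(z+d),\qquad\phi_{\mu'}(z)\geq z-2\mu'.
\label{eq:phi}
\end{equation}

\subsection{Degrees}

\begin{lemma}
\label{lem:degrees}
For fixed $\eps\in(0,1)$ and $m\geq1$, the following hold whp.
\begin{enumerate}
\item No state is visited more than $\ln^6n$ times, and $\sum_v\deg(v)^2\leq nd^3$. If $\ln n=O(d)$, then all degrees are at most $Cd$.
\item If $\gamma<\infty$, then every retained vertex has degree at most $(\delta+\eps)d$ in $G$, and every vertex of degree at most $(\delta-\eps)d$ is retained.
\item If $d=o(\ln n)$, then all degrees are at most $(1+\eps)\Delta$, and at least $m$ vertices on side $-$ have degree at least $(1-\eps)\Delta$.
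\end{enumerate}
\end{lemma}

\subsection{Sparsity of small sets}

For $\mathcal W\subseteq[n]$, let $e(\mathcal W)=\sum_{x,y\in\mathcal W}\hat N_{xy}$. The \emph{cycle rank} of a connected multigraph is its number of edges, minus its number of vertices, plus one.

\begin{lemma}
\label{lem:sparse}
For fixed $\eta\in(0,1]$ and $j\geq1$, the following hold whp.
\begin{enumerate}
\item Every nonempty $\mathcal W\subseteq[n]$ with $|\mathcal W|\leq nd^{-3/\eta}$ satisfies $e(\mathcal W)<(1+\eta)|\mathcal W|$.
\item Every connected subgraph of $G$ of radius at most $j$ has cycle rank at most one and contains at most one pair of twins.
\end{enumerate}
\end{lemma}

\subsection{The cost of a neighborhood}

Let $D=D_n$ be deterministic. Let $U_j(v)$ be the set of vertices that can be reached from $v$ by a walk in $G$ of length at most $j$ whose vertices, except possibly the last, have degree at most $D$.

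\begin{lemma}
\label{lem:cost}
For fixed $j\geq0$ and $\eps>0$, the following hold whp.
\begin{enumerate}
\item For every $v$ there is a set $U'\subseteq U_j(v)$ that contains $v$, omits at most one vertex, and satisfies
\[
d\sum_{u\in U'}c_u\leq(1+\eps)\ln n+\eps d|U'|.
\]
\item If $\gamma<\infty$ or $\ln n=O(d)$, then the vector $c=(c_v)_v$ satisfies
\[
\max_v\frac{(A_\Gamma^jc)_v}{d^j}\leq(1+\eps)\frac{\ln n}{d^{j+1}}+\eps.
\]
\end{enumerate}
\end{lemma}

\subsection{Comparison with independent entries}

Let $\mathbb Q$ be the law of an $n\times n$ matrix with independent Poisson entries of means $N_{xy}$. The law of $\hat N$ is far from $\mathbb Q$, because the row and column sums of $\hat N$ nearly coincide. Most of this difference disappears if we ignore the order of the columns within each cluster.

\begin{lemma}
\label{lem:poisson}
Let $\mathcal E$ be a set of matrices that is invariant under permutations of the columns within clusters. Then, uniformly in $\mathcal E$,
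\[
\Prob[\hat N\in\mathcal E]\leq n^4\e^{\ln^8n}\,\mathbb Q[\mathcal E]+o(1).
\]
\end{lemma}

\section{Bounding the spectral norm of \texorpdfstring{$\hat N_\Gamma-N$}{the centered matrix}}
\label{sec:upper}

We now carry out the three steps described at the end of Section~\ref{sec:results}.

\subsection{Deleting a small set}
\label{sec:bulk}

For an $n\times n$ matrix $M$, let $\del_\lambda(M)$ be the least total number of rows and columns of $M-N$ that must be set to zero to make its norm at most $\lambda\sqrt d$.

\begin{proposition}
\label{prop:bulk}
For all fixed $\lambda>\m$ and $L>0$, whp $\del_\lambda(\hat N)\leq nd^{-L}$.
\end{proposition}

The \emph{nonbacktracking matrix} of a real symmetric matrix $W$ is indexed by ordered pairs, and has entries $B_{(u,v),(u',v')}=W_{u'v'}\mathbf 1[v=u']\mathbf 1[u\neq v']$. We use the Ihara--Bass formula in the form of \cite[Lemma~4.1]{BBK20}: \emph{a real $z>\max_{u,v}|W_{uv}|$ is an eigenvalue of $B$ if and only if the matrix}
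\begin{equation}
\operatorname{diag}\Bigl(1+\sum_v\frac{W_{uv}^2}{z^2-W_{uv}^2}\Bigr)_u-\Bigl(\frac{zW_{uv}}{z^2-W_{uv}^2}\Bigr)_{u,v}
\label{eq:ihara}
\end{equation}
\emph{is singular.} We also need a bound on the spectral radius $\rho(B)$, which is proved in Appendix~\ref{app:nb}. For constant $f$ it is contained in \cite{BBK20}.

\begin{lemma}
\label{lem:nb}
Let $W$ be a real symmetric $2n\times2n$ matrix with zero diagonal and independent centered entries above the diagonal. Suppose that $|W_{uv}|\leq C/\sqrt d$ and $\E[W_{uv}^2]\leq V_{uv}\leq C/n$, where $V$ is symmetric and $Vf\leq f$ for some vector $f$ with $1/C\leq f\leq C$. Then $\rho(B)\leq1+\eps$ whp, for every $\eps>0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
\emph{Step 1: Independent entries.} Let $M\sim\mathbb Q$, and let $M'$ be its entrywise minimum with $1$. The expected number of entries where $M\neq M'$ is $O(d^2)$, and $\|\E[M']-N\|=O(d^2/n)$. Let $H$ be the dilation of $(M'-\E[M'])/\sqrt d$.

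Fix $\m<\lambda'<\lambda''<\lambda$. Put $g=g(\lambda'')$, $g'=g(\lambda')$ and $y=g'-g\geq0$. Subtracting the two instances of \eqref{eq:qve} gives
\[
y_a=g_ag'_a\bigl(\lambda''-\lambda'+(Sy)_a\bigr).
\]
Hence $y>0$, and there is $\theta\in(0,1)$ such that $g_a^2(Sy)_a<\theta^2y_a$ for all $a$. Let $W_{uv}=\sqrt{g_ug_v}\,H_{uv}$. By \eqref{eq:mean}, Lemma~\ref{lem:nb} applies to $W/\theta$ with $V_{uv}=g_ug_v\bar A_{uv}/(\theta^2d)$ and $f_v=y_v/g_v$. So whp the nonbacktracking matrix of $W$ has spectral radius below one. The symmetric matrix \eqref{eq:ihara} is then nonsingular for all $z\geq1$. It tends to the identity as $z\to\infty$, so it is positive definite at $z=1$.

Fix $0<\eps<\lambda-\lambda''$, and let $\mathcal G$ be the set of vertices $u$ with $\sum_vH_{uv}^2g_v\leq(Sg)_{a(u)}+\eps$. By \eqref{eq:mean} and Chernoff's bound, a given vertex lies outside $\mathcal G$ with probability at most $\e^{-2\mathfrak cd}$. So whp $|\mathcal G^{\mathrm c}|\leq n\e^{-\mathfrak cd}$.

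Restrict \eqref{eq:ihara}, at $z=1$, to $\mathcal G$. For $u\in\mathcal G$ we have $\sum_vW_{uv}^2=O(1)$, and all entries of $W$ are $O(d^{-1/2})$. Replacing the denominators $1-W_{uv}^2$ by $1$ thus creates a symmetric error whose absolute row sums, and hence whose norm, are $O(d^{-1/2})$. In the semidefinite order,
\[
W[\mathcal G]\preceq\operatorname{diag}\bigl(1+g_u((Sg)_{a(u)}+\eps)+o(1)\bigr)_u.
\]
Conjugating by $\operatorname{diag}(g_u^{-1/2})$ and using \eqref{eq:qve}, we see that the largest eigenvalue of $H[\mathcal G]$ is at most $\lambda''+\eps+o(1)$. Since $H[\mathcal G]$ is a dilation, this bounds its norm. Deleting also the rows in which $M\neq M'$, we obtain that whp
\begin{equation}
\del_\lambda(M)\leq n\e^{-\mathfrak cd}+d^3.
\label{eq:del}
\end{equation}

\emph{Step 2: Passing to the BMC.} The rows of $M$ are independent, and changing one row changes $\del_\lambda(M)$ by at most one. The bounded differences inequality \cite{McD89} therefore gives
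\[
\mathbb Q\bigl[|\del_\lambda(M)-\E[\del_\lambda(M)]|\geq t\bigr]\leq2\e^{-2t^2/n}.
\]
Taking $t=\sqrt n$ and comparing with \eqref{eq:del} shows that, for large $n$,
\[
\E[\del_\lambda(M)]\leq n\e^{-\mathfrak cd}+d^3+\sqrt n\leq nd^{-L}/2.
\]
Taking $t=nd^{-L}/2$ now gives $\mathbb Q[\del_\lambda(M)>nd^{-L}]\leq\e^{-\sqrt n}$. This event is invariant under permutations of the columns within clusters, because $N$ is. Lemma~\ref{lem:poisson} finishes the proof.
\end{proof}

\subsection{Passing to vertex weights}
\label{sec:weights}

For a positive vector $w$ indexed by the vertices, define
\[
\Psi(w)=\max_v\Bigl\{\frac1{w_v}+\frac{(A_\Gamma w)_v}{d}\Bigr\}.
\]

\begin{proposition}
\label{prop:weights}
For every $\eps>0$, whp, simultaneously for all $w>0$,
\[
\|\hat N_\Gamma-N\|\leq(1+\eps)\max\{\m,\Psi(w)\}\sqrt d.
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1]$ and an integer $R\geq1$. Let $L$ be large. By Proposition~\ref{prop:bulk} and because $|\Gamma^{\mathrm c}|\leq n\e^{-\gamma d}$, whp there is a set $\mathcal B$ of at most $nd^{-L}$ vertices that contains all trimmed vertices and satisfies
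\begin{equation}
\|(A_\Gamma-\bar A)[\mathcal B^{\mathrm c}]\|\leq(\m+\eta)\sqrt d.
\label{eq:outside}
\end{equation}
Let $\mathcal L_i$ be the set of vertices at distance $i$ from $\mathcal B$ in $G$, and put $U=\mathcal L_0\cup\cdots\cup\mathcal L_R$. By Lemma~\ref{lem:degrees}(a) and the Cauchy--Schwarz inequality, a set of $s$ vertices has at most $\sqrt{snd^3}$ neighbors. Applying this $R$ times gives $|U|\leq nd^{-3/\eta}$, if $L$ is large enough in terms of $\eta$ and $R$.

\emph{Step 1: The norm on $U$.} Consider the transitions between states that have a vertex in $U$. By Lemma~\ref{lem:sparse}(a), any $s$ of these transitions involve at least $s/(1+\eta)$ states. By the max-flow min-cut theorem, each transition can then divide one unit of mass between its two ends so that no state receives more than $1+\eta$. Hence every edge $uv$ of $G$ inside $U$ has nonnegative shares $\theta_u+\theta_v=1$, and the shares at each vertex sum to at most $1+\eta$. For any vector $x$,
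\[
\frac{2|x_ux_v|}{\sqrt d}\leq\theta_u\Bigl(\frac{x_u^2}{w_u}+\frac{w_ux_v^2}d\Bigr)+\theta_v\Bigl(\frac{x_v^2}{w_v}+\frac{w_vx_u^2}d\Bigr).
\]
Summing over the edges between retained vertices of $U$ gives
\begin{equation}
\|A_\Gamma[U]\|\leq(1+\eta)\Psi(w)\sqrt d.
\label{eq:inside}
\end{equation}

\emph{Step 2: Combining the two bounds.} Put $A'=A_\Gamma-\bar A[U^{\mathrm c}]$. By \eqref{eq:mean}, $A'$ differs from $A_\Gamma-\bar A$ by a matrix of Frobenius norm $O(d\sqrt{|U|/n})=O(1)$. Let $x$ be a unit vector, and let $x_i$ be its restriction to $\mathcal L_i$. There is an index $0\leq i<R$ with $\|x_i\|^2+\|x_{i+1}\|^2\leq2/R$. Write $x=x'+x''$, where $x'$ is the restriction of $x$ to $\mathcal L_0\cup\cdots\cup\mathcal L_i$. Then $x'$ is supported in $U$ and $x''$ in $\mathcal B^{\mathrm c}$. Since $A'$ agrees with $A_\Gamma$ on the rows in $U$, we have $x'^{\mathrm T}A'x''=x_i^{\mathrm T}A_\Gamma[U]x_{i+1}$. Therefore
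\[
|x^{\mathrm T}A'x|\leq\max\bigl\{\|A_\Gamma[U]\|,\ \|A'[\mathcal B^{\mathrm c}]\|\bigr\}+\frac2R\|A_\Gamma[U]\|.
\]
Insert \eqref{eq:outside} and \eqref{eq:inside}, and take $\eta$ small and $R$ large.
\end{proof}

\subsection{Choosing the weights}

\begin{proposition}
\label{prop:upper}
For every $\eps>0$ the following hold whp.
\begin{enumerate}
\item If $\gamma<\infty$, then $\|\hat N_\Gamma-N\|\leq(2\sqrt\delta+\eps)\sqrt d$.
\item If $\lambda>\m$, $h(\lambda)<\infty$ and $\limsup\,(\ln n)/\Phi_n(\lambda)<1$, then $\|\hat N_\Gamma-N\|\leq(\lambda+\eps)\sqrt d$.
\item If $\gamma=\infty$ and $d=o(\ln n)$, then $\|\hat N-N\|\leq(1+\eps)\sqrt\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we construct weights for Proposition~\ref{prop:weights}. The constant $\eta\in(0,1)$ below is arbitrary.

(a) Take $w\equiv1/\sqrt\delta$ and use Lemma~\ref{lem:degrees}(b).

(b) Write $h=h(\lambda)$ and $g=g(\lambda)$. If $\gamma=\infty$, then $h=1$ and $\ln n=O(d)$. So Lemma~\ref{lem:cost}(b) applies for every $\gamma$. With $\tilde A=(1-\eta)A_\Gamma/d$, it gives
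\begin{equation}
\max_v(\tilde A^{h-1}c)_v<J(\lambda)\ \text{ whp},\qquad\max_v(\tilde A^hc)_v=\oP(1).
\label{eq:budget}
\end{equation}
Let $\tilde\xi_v=(1-\eta)\xi_v+\eta S_{a(v)}$. By Lemma~\ref{lem:degrees}(b) and because $\nu<\delta$, whp $|\tilde\xi_v|\leq\delta$ for all retained $v$. The row sums of $\tilde A$ are then at most $\delta$ as well.

Trimmed vertices have zero rows and columns in $A_\Gamma$, and we give them weight $1/\lambda$. On the retained vertices, define
\[
w^0_v=g_v,\qquad s^j=\tilde Aw^{j-1}\quad(1\leq j\leq h+1),\qquad w^j_v=\frac1{\lambda+\eta-s^j_v}\quad(1\leq j\leq h).
\]
We claim that for $1\leq j\leq h$ and every retained $v$ on side $\pm$,
\begin{equation}
\text{there is }(s_*,c_*)\in\cC_j^\pm\text{ with }s_*\geq s_v^j\text{ and }c_*\leq(\tilde A^{j-1}c)_v.
\label{eq:claim}
\end{equation}
For $j=1$, use the profile $\tilde\xi_v$, whose cost is at most $c_v$ by convexity. Suppose that \eqref{eq:claim} holds for some $j<h$. All loads in $\cC_j$ are below $\lambda$. Hence every retained neighbor $u$ of $v$ satisfies $0<w_u^j\leq1/(\lambda-s_*)$, where $(s_*,c_*)\in\cC_j^\mp$ is the pair belonging to $u$. Combining these pairs with coefficients $\mu_u=\tilde A_{vu}$, as in Definition~\ref{def:cost}, proves \eqref{eq:claim} for $j+1$.

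For $j=h$, \eqref{eq:budget} shows that the pair in \eqref{eq:claim} has cost below $J(\lambda)$, so its load is also below $\lambda$. We conclude that $s^j<\lambda$ and $0<w^j\leq1/\eta$ for all $1\leq j\leq h$.

Next we show that one more step barely increases the loads. By \eqref{eq:qve}, $w_v^1>w_v^0$ implies that $\langle\xi_v,g\rangle>(Sg)_{a(v)}+\eta$. In that case $c_v$ is at least a positive constant. Thus $w^1-w^0\leq Cc$. Since
\[
s^{j+1}-s^j=\tilde A(w^j-w^{j-1})\qquad\text{and}\qquad w_v^{j+1}-w_v^j=w_v^{j+1}w_v^j\,(s_v^{j+1}-s_v^j),
\]
induction gives $s^{h+1}-s^h\leq C\tilde A^hc$. By \eqref{eq:budget}, uniformly over retained $v$,
\[
\frac1{w_v^h}+(\tilde Aw^h)_v=\lambda+\eta+s_v^{h+1}-s_v^h\leq\lambda+\eta+\oP(1).
\]
Hence $\Psi(w^h)\leq(\lambda+\eta)/(1-\eta)+\oP(1)$.

(c) By Lemma~\ref{lem:degrees}(c), whp all degrees are at most $D=(1+\eta)\Delta$. Call a vertex \emph{heavy} if its degree exceeds $\eta^2\Delta$. We have $\Delta/d\to\infty$ and $\Delta\ln(\Delta/d)\sim\ln n$, and $I_a(\xi)\sim|\xi|\ln|\xi|$ as $|\xi|\to\infty$. So every heavy vertex $u$ has $dc_u\geq(\eta^2-o(1))\ln n$. By Lemma~\ref{lem:cost}(a) with $j=1$, every vertex has $O(1+d\Delta/\ln n)=o(\Delta)$ heavy neighbors. By Lemma~\ref{lem:sparse}(b), counting with multiplicity adds at most one.

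Put $w_v=\eta^{-1}\sqrt{d/\Delta}$ if $v$ is heavy, and $w_v=\sqrt{d/\Delta}$ otherwise. Then
\[
\frac1{w_v}+\frac{(Aw)_v}d\leq
\begin{cases}
(1+2\eta+o(1))\sqrt{\Delta/d}&\text{if $v$ is heavy},\\
(1+\eta)\sqrt{\Delta/d}&\text{otherwise}.
\end{cases}
\]
Since $\sqrt{\Delta/d}>\m$ for large $n$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof_main}

By passing to subsequences, we may assume that $\Lambda_n\to\Lambda\in[\m,\infty]$, and that either $d\leq\ln^5n$ for all $n$ or $d>\ln^5n$ for all $n$.

Suppose that $d\leq\ln^5n$. The lower bound is Proposition~\ref{prop:lower}. If $\Lambda=\infty$, the upper bound follows from Lemma~\ref{lem:Lambda}(c) and Proposition~\ref{prop:upper}(c). Otherwise, let $\lambda>\Lambda$. If $h(\lambda)=\infty$, then $\lambda\geq2\sqrt\delta$ by Lemma~\ref{lem:J}(a), and Proposition~\ref{prop:upper}(a) applies. If $h(\lambda)<\infty$, then Proposition~\ref{prop:upper}(b) applies by Lemma~\ref{lem:Lambda}(a). In both cases $\|\hat N_\Gamma-N\|\leq(\lambda+\oP(1))\sqrt d$. Now let $\lambda\downarrow\Lambda$.

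Suppose that $d>\ln^5n$. Then $\Gamma=[n]$ for large $n$, and $\Lambda=\m$ because $J>0$ and $h\geq1$. We use \cite[Theorem~3.5]{VS23}: \emph{if $n(\ln n)^4/T_n\to0$, then $\sqrt{n/T_n}\,\|\hat N-N\|$ converges in probability to a constant that depends only on $(\alpha,p)$.} This range contains $T_n=\lfloor n\ln^5n\rfloor$, which was treated above, so the constant is the number $\m$ of \eqref{eq:m}. \qed

\section{Proofs of Corollaries~\ref{cor:regimes} and~\ref{cor:singular}}
\label{sec:corollaries}

For Corollary~\ref{cor:regimes} it suffices to evaluate $\Lambda_n$. If $\gamma=\infty$, then $\Lambda_n=F((\ln n)/d)$, where $F(r)=\inf\{\lambda>\m:J(\lambda)\geq r\}$. By Lemma~\ref{lem:J}, $J$ is strictly increasing and unbounded, with a positive limit at $\m$. So $F$ is finite, continuous and nondecreasing, and $F(r)=\m$ exactly when $r\leq1/\beta_*$. This proves (a). Part (b) follows from Lemma~\ref{lem:Lambda}(c) and $\Delta/d\to\infty$.

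For (c), suppose that $d^j\ll\ln n\ll d^{j+1}$. If $\lambda>\lambda_j$, then $h(\lambda)\geq j+1$, so $\Phi_n(\lambda)\geq\ln n$ for large $n$. On $(\m,\lambda_j)$ we have $h\leq j$, and Lemma~\ref{lem:J}(b) gives $\Phi_n=O(d^j)=o(\ln n)$ uniformly. Hence $\Lambda_n\to\lambda_j$. If $d=(\ln n)^{o(1)}$, then $\Phi_n=o(\ln n)$ uniformly on $(\m,\lambda]$ for every $\lambda<2\sqrt\delta$, whereas $\Phi_n(2\sqrt\delta)=\infty$. Hence $\Lambda_n\to2\sqrt\delta$.

For Corollary~\ref{cor:singular}, note that $N$ has rank at most $K$. By Weyl's inequality, $\sigma_i(\hat N_\Gamma)\leq\|\hat N_\Gamma-N\|$ for $i>K$. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}. \qed

\section{Proof of Proposition~\ref{prop:lower}}
\label{sec:lower}

We look for trees with a large adjacency spectral radius, and recognize them by the following criterion.

\begin{lemma}
\label{lem:tree}
Suppose that the nonroot vertices of a finite rooted tree have positive weights $w_v$, and put $1/w_v=0$ at the root. If
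\[
\frac1{w_v}+\frac1d\sum_{u\text{ child of }v}w_u\geq\lambda\qquad\text{for every }v,
\]
then the tree has spectral radius at least $\lambda\sqrt d$.
\end{lemma}

\begin{proof}
Put $x_v=1$ at the root, and $x_u=x_vw_u/\sqrt d$ if $u$ is a child of $v$. The hypothesis says that $\sum_{u\sim v}x_u\geq\lambda\sqrt d\,x_v$ for all $v$. Multiply by $x_v>0$ and sum over $v$.
\end{proof}

\begin{lemma}
\label{lem:plant}
Suppose that $0<\lambda<\m$, or that $\lambda>\m$ and $\limsup\Phi_n(\lambda)/\ln n<1$. Fix $m\geq1$ and $\eps>0$. Then whp $G$ contains $m$ vertex-disjoint trees of bounded depth, consisting of retained vertices, each with spectral radius at least $(1-\eps)\lambda\sqrt d$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ with $(1+\eta)\nu<\delta$ and $(1-\eta)^2>1-\eps$.

\emph{Step 1: The target tree.} We describe the tree through labels. A label specifies the type of a vertex, its weight, a requirement on its numbers $Z_b$ from (E), and the labels of its children. There are three kinds.
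\begin{enumerate}[label=(\roman*)]
\item The label $(a,i)$, with $i\geq1$, has type $a$ and weight $g_a^{(i)}$ from \eqref{eq:iteration}. It requires that $|Z_b-dS_{ab}|\leq\eta dS_{ab}$ for all $b$. If $i\geq2$, then the $Z_b$ children of type $b$ get the label $(b,i-1)$. If $i=1$, then the vertex is a leaf of the tree.
\item A pair $(s,c)\in\cC_1$, represented by a type $a$ and a profile $\xi$, has type $a$ and weight $1/(\lambda-s)$. It requires that $Z_b=\lfloor((1-\eta)\xi_b+\eta S_{ab})d\rfloor$ for all $b$. The children of type $b$ get the label $(b,R)$, with $R$ chosen below.
\item A pair $(s,c)\in\cC_{j+1}^\pm$, represented by $(\mu_i,s_i,c_i)_i$, has type $(1,\pm)$ and weight $1/(\lambda-s)$. For each $i$ it has $\lfloor(1-\eta)\mu_id\rfloor$ children labeled $(s_i,c_i)\in\cC_j^\mp$. It requires that $Z_b$ equals the resulting number of children of type $b$.
\end{enumerate}
The root needs no weight. If $\lambda<\m$, then by Lemma~\ref{lem:qve} the iteration breaks down with $(Sg^{(R)})_a\geq\lambda$ for some $R$ and $a$. We label the root $(a,R+1)$. If $\lambda>\m$, choose $R$ so that $g^{(R)}\geq(1-\eta)g(\lambda)$, and write $h=h(\lambda)$. We label the root by a pair $(s,J(\lambda))\in\cC_h$ with $s\geq\lambda$, and fix one representation of every pair that occurs below it. In both cases there are finitely many labels, and they do not depend on $n$.

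At every vertex,
\[
\frac1{w_v}+\frac1d\sum_{u\text{ child of }v}w_u\geq(1-\eta)^2\lambda-O(1/d).
\]
Indeed, the second term is at least $(1-\eta)^2s-O(1/d)$, where $s$ is the load in cases (ii) and (iii), and $s=(Sg^{(i-1)})_a$ in case (i). The first term is $\lambda-s$, except at the root, where $s\geq\lambda$. By Lemma~\ref{lem:tree}, the tree has the desired spectral radius. If $\gamma<\infty$, then a vertex that meets its requirement has degree at most $\max\{(1+\eta)\nu,\ (1-\eta)\delta+\eta\nu\}d+1$. By Lemma~\ref{lem:degrees}(b), whp all such vertices are retained.

\emph{Step 2: One trial.} Choose $\zeta\in(0,1/2)$, such that $\limsup\Phi_n(\lambda)/\ln n<1-2\zeta$ if $\lambda>\m$. We perform $\lfloor n^{1-\zeta}\rfloor$ trials within one exploration. A trial opens a vertex of an unopened state, of the type required for the root, and then opens its descendants generation by generation.

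Call a step \emph{clean} if every newly covered time, other than the entry time, differs from $0$ and $T$ and is at distance at least three from all other times covered so far. The trial is abandoned at the first step that is not clean or does not meet its requirement. Suppose that a nonentry time $t$ is covered in a clean step. As long as the trial continues, all other nonentry times are at distance at least three from $t$, and the entry times that they produce are at distance at least two. So $t\pm1$ is still uncovered when we follow the edge of $t$. Every child thus belongs to a new state, and successful trials produce vertex-disjoint target trees.

Each trial opens at most $(\ln n)^{O(1)}$ states, so at most $n^{1-\zeta+o(1)}$ times are covered before any step. By (E), given that a step meets its requirement, it fails to be clean with probability $O(dn^{1-\zeta+o(1)}/T+1/n)\leq n^{-\zeta/2}$.

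We now bound the success probability of a trial given the past, using (E) and \eqref{eq:chernoff}--\eqref{eq:phi}. Let $\lambda>\m$. Labels of kind (iii) occur only if $h\geq2$. They are carried by $O(d^{h-2})$ vertices, and each of these steps succeeds with probability at least $\e^{-O(d)}$. Labels of kind (ii) are carried by $O(d^{h-1})$ vertices. By convexity of $I_a$, a step with such a label $(s,c)$ succeeds with probability at least $\e^{-dc-o(d)}$. By induction on $j$, the labels of kind (ii) in the subtree of a label $(s,c)\in\cC_j$ have total cost at most $d^{j-1}c$. For the root, this total is at most $d^{h-1}J(\lambda)$. Finally, there are at most $d^{O(1)}$ steps of kind (i), and each fails with probability at most $\e^{-\mathfrak cd}+n^{-\zeta/2}$. They all succeed with conditional probability $1-o(1)$. Altogether, the trial succeeds with probability at least
\[
\exp\bigl(-(J(\lambda)+o(1))d^h\bigr)\geq n^{-1+2\zeta}.
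\]
If $\lambda<\m$, then there are only steps of kind (i), and the success probability is $1-o(1)$.

\emph{Step 3: Many trials.} The bound $n^{-1+2\zeta}$ holds conditionally on all earlier trials, unless the exploration has been halted. So the probability of fewer than $m$ successes is at most
\[
\Prob\bigl[\operatorname{Bin}(\lfloor n^{1-\zeta}\rfloor,n^{-1+2\zeta})<m\bigr]+o(1)=o(1).\qedhere
\]
\end{proof}

To prove Proposition~\ref{prop:lower}, we may assume that $\Lambda_n\to\Lambda\in[\m,\infty]$. We claim that whp $G$ contains $m$ vertex-disjoint trees of bounded depth on retained vertices, each with spectral radius at least $(1-\eps/2)\Lambda_n\sqrt d$.

If $\Lambda<\infty$, take $\lambda\neq\m$ slightly below $\Lambda$, and apply Lemmas~\ref{lem:Lambda}(b) and~\ref{lem:plant}. If $\Lambda=\infty$, then by Lemma~\ref{lem:Lambda}(c) nothing is trimmed and $d\Lambda_n^2\sim\Delta$. Take $m$ vertices on side $-$ of degree at least $(1-\eps/2)\Delta$ from Lemma~\ref{lem:degrees}(c). By Lemma~\ref{lem:sparse}(b), the degree of each exceeds its number of neighbors by at most one, and any two have at most two common neighbors. They are therefore the centers of disjoint stars with at least $(1-\eps/2)\Delta-2m$ leaves. A star with $s$ leaves has spectral radius $\sqrt s$, so the claim holds.

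Let $U$ be the union of the vertex sets of the trees. By Lemma~\ref{lem:sparse}(b), each tree spans at most one additional edge of $G$, and any two trees are joined by at most two edges. So $A_\Gamma[U]$ differs from the adjacency matrix of the forest by at most $m^2$ in norm. Also, $\|\bar A[U]\|=O(d|U|/n)=o(1)$ by Lemma~\ref{lem:degrees}(a). By the Courant--Fischer theorem, the $m$th largest eigenvalues of $A_\Gamma$ and $A_\Gamma-\bar A$ are both at least $(1-\eps/2)\Lambda_n\sqrt d-m^2-o(1)$. These eigenvalues are $\sigma_m(\hat N_\Gamma)$ and $\sigma_m(\hat N_\Gamma-N)$. \qed

\section{Numerical values}
\label{sec:numerical}

Suppose that $\pi=\alpha$, as in the example simulated in \cite[Section~6]{SS23}. All rows of $S$ then sum to one, so \eqref{eq:iteration} is a scalar iteration. It gives $\m=2$, and all entries of $g(\lambda)$ equal $g=(\lambda-\sqrt{\lambda^2-4})/2$. Without trimming, $J(\lambda)=\phi_1(\lambda/g)$ and
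\[
\beta_*=\frac1{\phi_1(2)}=\frac1{\ln4-1}\approx2.59,
\]
which agrees with the threshold for Erd\H{o}s--R\'enyi graphs \cite{ADK21,TY21}.

For the trimming of \cite{SS23} we have $\gamma=1$ and $\delta=\e$. The largest loads are $t_1=\e g$ and $t_{i+1}=\e/(\lambda-t_i)$, and $\lambda_j$ is the value of $\lambda$ at which $t_j=\lambda$. This gives the following limits of $\|\hat N_\Gamma-N\|/\sqrt d$.
\begin{center}
\begin{tabular}{ll}
\toprule
Range of $d=T_n/n$&Limit\\
\midrule
$d\gg\ln n$&$2$\\
$(\ln n)^{1/2}\ll d\ll\ln n$&$\e/\sqrt{\e-1}\approx2.07$\\
$(\ln n)^{1/3}\ll d\ll(\ln n)^{1/2}$&$\approx2.48$\\
$(\ln n)^{1/4}\ll d\ll(\ln n)^{1/3}$&$\approx2.74$\\
$1\ll d=(\ln n)^{o(1)}$&$2\sqrt\e\approx3.30$\\
\bottomrule
\end{tabular}
\end{center}

In the simulation of \cite{SS23}, the untrimmed scaled norm looks bounded for $T_n\approx n\sqrt{\ln n}$. By Corollary~\ref{cor:regimes}(b) it diverges, at the order $(\ln n)^{1/4}/\sqrt{\ln\ln n}$. This expression is nearly constant over the simulated range $500\leq n\leq10^4$.

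\appendix

\section{Proofs of Section~\ref{sec:properties}}
\label{app:properties}

\subsection{Proofs of Lemmas~\ref{lem:qve}--\ref{lem:Lambda}}
\label{app:deterministic}

\begin{proof}[Proof of Lemma~\ref{lem:qve}]
The iterates increase for as long as they are defined. If there is no breakdown, then $Sg^{(i)}<\lambda$ for all $i$. Every column of $S$ has a positive entry, so the iterates are bounded and converge to a positive solution of \eqref{eq:qve}. This forces $\lambda\geq\m$. If $w>0$ satisfies $1/w+Sw\leq\lambda$, then by induction there is no breakdown and $g^{(i)}\leq w$ for all $i$. Such a $w$ exists when $\lambda>\m$. For monotonicity, take $w=g(\lambda')$ with $\m<\lambda'<\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
(a) If $\gamma=\infty$, then the loads in $\cC_1$ are unbounded, so $h\equiv1$. Let $\gamma<\infty$. The sets $\cC_1^\pm$ are compact. For $j<h(\lambda)$, the set $\cC_{j+1}^\pm$ is $\delta$ times the convex hull of the origin and a continuous image of $\cC_j^\mp$, so it is compact too. Let $t_j$ be the largest load in $\cC_j$, and put $t_0=\max_a(Sg)_a=\lambda-1/\max_ag_a$. Then
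\[
t_{j+1}=\frac\delta{\lambda-t_j}\qquad\text{for }0\leq j<h(\lambda).
\]
If $\lambda<2\sqrt\delta$, then $t_{j+1}/t_j\geq4\delta/\lambda^2>1$, so $h(\lambda)<\infty$. If $\lambda\geq2\sqrt\delta$, then Lemma~\ref{lem:qve} with $w\equiv1/\sqrt\delta$ gives $t_1\leq\sqrt\delta$. By induction $t_j\leq\sqrt\delta<\lambda$ for all $j\geq1$, so $h(\lambda)=\infty$.

Let $\m<\lambda<\lambda'$. Since $g(\lambda)\geq g(\lambda')$, induction on $j\leq h(\lambda)$ shows that $\cC_j^\pm(\lambda')$ is defined, and that
\begin{equation}
\text{for each }(s',c)\in\cC_j^\pm(\lambda')\text{ there is }(s,c)\in\cC_j^\pm(\lambda)\text{ with }s\geq s'.
\label{eq:dominate}
\end{equation}
In particular, $h(\lambda)\leq h(\lambda')$.

(b) The infimum is attained by compactness of $\cC_j$ if $\gamma<\infty$, and of the sublevel sets of $I_a$ if $\gamma=\infty$. A pair of cost zero in $\cC_1$ has load $(Sg)_a\leq t_0<\lambda$. By induction, a pair of cost zero in $\cC_j$ has load at most $t_{j-1}<\lambda$. Hence $J>0$. If $\gamma<\infty$, then all costs in $\cC_j$ are at most $\delta^{j-1}\max_a\max_{|\xi|\leq\delta}I_a(\xi)$, which does not depend on $\lambda$.

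Suppose that $\lambda<\lambda'$ and $h(\lambda)=h(\lambda')=j$. By \eqref{eq:dominate}, $\cC_j(\lambda)$ contains a pair $(s,J(\lambda'))$ with $s\geq\lambda'>\lambda$. If $j=1$, replace its profile $\xi$ by $(1-\eta)\xi+\eta S_a$. If $j\geq2$, multiply its coefficients $\mu_i$ by $1-\eta$. For small $\eta>0$ the load stays above $\lambda$, so $J(\lambda)\leq(1-\eta)J(\lambda')<J(\lambda')$.

(c) For $\lambda\in(\m,\m+1]$, the inequality $Sg<\lambda$ gives $g\leq C$. A profile with $\langle\xi,g\rangle\geq\lambda$ satisfies $\langle\xi-S_a,g\rangle\geq1/g_a$. Hence $\|\xi-S_a\|_1\geq C^{-2}$, and its cost is bounded away from zero. For $\lambda>2\sqrt\nu$, Lemma~\ref{lem:qve} gives $g\leq1/\sqrt\nu$, and then \eqref{eq:qve} gives $g_a\sim1/\lambda$ as $\lambda\to\infty$. Thus $\langle\xi,g\rangle=(1+o(1))|\xi|/\lambda$. Since $I_a(\xi)\sim|\xi|\ln|\xi|$ uniformly as $|\xi|\to\infty$, we obtain $J(\lambda)\sim\lambda^2\ln(\lambda^2)$.
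\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Lambda}]
If $\m<x<y$ and $h(y)<\infty$, then
\begin{equation}
\limsup_{n\to\infty}\ \sup_{\m<z\leq x}\frac{\Phi_n(z)}{\Phi_n(y)}<1.
\label{eq:separate}
\end{equation}
Indeed, by Lemma~\ref{lem:J}, the ratio is at most $J(x)/J(y)<1$ if $h(z)=h(y)$, and it is $O(1/d)$ uniformly if $h(z)<h(y)$.

For (a), take $x\in(\Lambda,\lambda)$ and $y=\lambda$ in \eqref{eq:separate}, and note that $\ln n\leq\sup_{\m<z\leq x}\Phi_n(z)$ for large $n$. For (b), take $x=\lambda$ and $y\in(\lambda,\Lambda)$, and note that $\Phi_n(y)<\ln n$ for large $n$. For (c), we have $\Lambda_n\leq2\sqrt\delta$ if $\gamma<\infty$. If $\gamma=\infty$, put $r=(\ln n)/d$. By Lemma~\ref{lem:J}, $\Lambda_n\to\infty$ exactly when $r\to\infty$, and then $\Lambda_n^2\sim r/\ln r=\Delta/d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:degrees}}

The degrees of twins and the number of visits to their state differ by at most one. It therefore suffices to consider the column sums of $\hat N$. For a state in $\cV_k$, the column sum is binomial with mean $(1+o(1))d\pi_k/\alpha_k$. The bounds on the largest degree in (a) follow from \eqref{eq:chernoff}, \eqref{eq:phi} and a union bound. The remaining bound in (a) follows from $\E[\sum_v\deg(v)^2]=O(nd^2)$ and Markov's inequality.

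Let $Y(z)$ be the number of column sums that are at least $z$. Suppose that $\liminf z/d>\nu$ and $z=O(\ln^5n)$. Then $\phi_{\nu d}(z)\geq\mathfrak cz$. Applying \eqref{eq:chernoff} to all clusters and \eqref{eq:stirling} to a cluster with $\pi_k/\alpha_k=\nu$, and using \eqref{eq:phi}, we get
\[
\E[Y(z)]=n\exp\bigl(-(1+o(1))\phi_{\nu d}(z)\bigr).
\]
The column sums form independent multinomial vectors, one for each cluster, so they are negatively associated \cite{JP83}. Hence $\operatorname{Var}[Y(z)]\leq\E[Y(z)]$.

For (b), we may assume that $\eps<\delta-\nu$. If a retained state has column sum at least $z=(\delta+\eps/2)d$, then $Y(z)\geq|\Gamma^{\mathrm c}|+1>n\e^{-\gamma d}$. Since $\E[Y(z)]\leq n\e^{-(\gamma+\mathfrak c)d}$, this has probability $o(1)$. The second claim of (b) is trivial if $\Gamma^{\mathrm c}$ is empty. Otherwise, for $z=(\delta-\eps/2)d$, we have $\E[Y(z)]\geq\e^{\mathfrak cd}|\Gamma^{\mathrm c}|\geq\e^{\mathfrak cd}$. By Chebyshev's inequality, whp $Y(z)\geq|\Gamma^{\mathrm c}|$, and then all states with column sum below $z$ are retained.

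For (c), $\phi_{\nu d}(x\Delta)\sim x\ln n$ for fixed $x>0$. So $\E[Y(x\Delta)]=n^{1-x+o(1)}$. Use Markov's inequality for $x>1$ and Chebyshev's inequality for $x<1$. \qed

\subsection{Proof of Lemma~\ref{lem:sparse}}

(a) Let $|\mathcal W|=s$ and $m=\lceil(1+\eta)s\rceil$. The events $\{X_t\in\mathcal W\}$ are independent, and each has probability at most $Cs/n$. If $e(\mathcal W)\geq m$, then there are $m$ times $t$ with $X_t,X_{t+1}\in\mathcal W$. If these times form $i$ maximal runs of consecutive integers, then they constrain $m+i$ of the variables $X_t$. There are at most $2^mT^i/i!$ such sets of times. Consequently,
\[
\Prob[e(\mathcal W)\geq m]\leq\Bigl(\frac{2Cs}n\Bigr)^m\sum_{i=1}^m\frac{(Cds)^i}{i!}\leq\Bigl(\frac{2Cs}n\Bigr)^m(Cd)^m\e^s\leq\Bigl(\frac{C'ds}n\Bigr)^m.
\]
There are at most $(\e n/s)^s$ sets of size $s$. For $s\leq nd^{-3/\eta}$, the probability that one of them violates the claim is at most
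\[
\bigl(\e(C'd)^{1+\eta}(s/n)^\eta\bigr)^s\leq(C''/d)^s.
\]
The sum over $s\geq1$ tends to zero.

(b) Identify the twins in the subgraph. This produces a connected multigraph on a set of states, of radius at most $j$, whose edges are distinct transitions. Its cycle rank is the original cycle rank plus the number of twin pairs. Suppose that this is at least two. Take a breadth-first spanning tree from a center, two edges outside the tree, and the tree paths from the center to their endpoints. We obtain $s\leq4j+1$ states that span at least $s+1$ transitions. This contradicts (a) with $\eta=1/(4j+1)$. \qed

\subsection{Proof of Lemma~\ref{lem:cost}}

(a) Fix $\theta\in(1/(1+\eps),1)$. Let $Z$, $\mu$ and $\mu'$ be as in Section~\ref{sec:exploration}, and let $\iota\in\{0,1\}$. By \eqref{eq:phi}, $\phi_\mu(z+\iota)\leq(1+o(1))\phi_{\mu'}(z)+o(d)$. By \eqref{eq:chernoff}, $\Prob[Z=z]\leq\e^{-\phi_{\mu'}(z)}$. Therefore
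\[
\E\bigl[\e^{\theta\phi_\mu(Z+\iota)}\bigr]\leq\e^{o(d)}\sum_{z\geq0}\e^{-(1-\theta)\phi_{\mu'}(z)/2}\leq\e^{o(d)},
\]
because the sum is $O(d)$ by \eqref{eq:phi}. A newly opened vertex $u$ of type $a$ has $dc_u=\sum_b\phi_{dS_{ab}}(Z_b+\iota_b)$, where $\iota_b\in\{0,1\}$ accounts for the edge by which it was entered. By (E), for large $n$,
\begin{equation}
\E\bigl[\e^{\theta d(c_u-\eps)}\bigm|\text{the past}\bigr]\leq1.
\label{eq:supermartingale}
\end{equation}

Fix $v$ and explore $U_j(v)$ by breadth-first search, following the edges of those vertices that have depth less than $j$ and degree at most $D$. Let $u_1=v,u_2,\ldots$ be the vertices that get opened. By \eqref{eq:supermartingale}, $\exp(\theta d\sum_{i\leq s}(c_{u_i}-\eps))$ is a nonnegative supermartingale in $s$, stopped when the exploration ends. It ever exceeds $n^{\theta(1+\eps)}$ with probability at most $n^{-\theta(1+\eps)}=o(1/n)$. A union bound over $v$ proves the inequality for $U'=\{u_1,u_2,\ldots\}$. Whp no exploration is halted. A vertex of $U_j(v)$ then lies outside $U'$ only if its twin was found earlier. By Lemma~\ref{lem:sparse}(b), there is at most one such vertex.

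(b) For $j=0$ this is (a), so let $j\geq1$. By Lemma~\ref{lem:degrees}, whp all retained vertices have degree at most $D=Cd$, and hence cost $O(1)$. The quantity $(A_\Gamma^jc)_v$ is the sum, over all walks of length $j$ from $v$ through retained vertices, of the cost of the endpoint. By Lemma~\ref{lem:sparse}(b), the union of these walks becomes a tree after removing at most one edge. At most $2jD^{j-1}$ walks use this edge or traverse some edge twice in a row. The other walks have distinct endpoints, all in $U_j(v)$. Since $|U_j(v)|=O(d^j)$, part (a) with $\eps'$ in place of $\eps$ gives
\[
(A_\Gamma^jc)_v\leq(1+\eps')\frac{\ln n}d+C\eps'd^j+O(d^{j-1}),
\]
where $C$ does not depend on $\eps'$. Take $\eps'$ small. \qed

\subsection{Proof of Lemma~\ref{lem:poisson}}

In this proof we do not condition on the cluster path. Let $r(M)$ be the vector of row sums of $M$, and let $q$ be its law under $\mathbb Q$. Write $\Orb(r)$ for the orbit of a vector $r$ under permutations within clusters. The law $q$ is constant on orbits. Call $M$ \emph{balanced} if its vector of column sums is $r(M)-e_x+e_y$ for some $x,y\in[n]$, where $e_x$ is a standard basis vector. The matrix $\hat N$ is always balanced.

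\emph{Step 1: A pointwise bound.} Generate the path by giving every state $x$ an independent stack of independent samples from $P_{x,\cdot}$, and using the $i$th sample at the $i$th departure from $x$. Let $r=r(M)$. If $\hat N=M$, then for every $x$ the first $r_x$ samples of its stack have counts $M_{x,\cdot}$. The probability of the latter event is a product of multinomial probabilities, and it equals $\mathbb Q[M]/q(r)$. Therefore
\begin{equation}
\Prob[\hat N=M]\leq\frac{\mathbb Q[M]}{q(r(M))}\,\mathbf 1[M\text{ is balanced}].
\label{eq:pointwise}
\end{equation}

\emph{Step 2: Averaging over the columns.} Fix $M$ with $r(M)=r$, and let $r'=r-e_x+e_y$. Permute the columns of $M$ uniformly within clusters. The column sums then equal $r'$ with probability $0$ or $1/|\Orb(r')|$. Every element of $\Orb(r)$ is an element of $\Orb(r')$ plus some $e_{x'}-e_{y'}$, so $|\Orb(r)|\leq n^2|\Orb(r')|$. Summing over $x$ and $y$, the permuted matrix is balanced with probability at most $n^4/|\Orb(r)|$. The law $\mathbb Q$, the set $\mathcal E$ and the row sums are invariant under these permutations. So \eqref{eq:pointwise} gives
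\begin{equation}
\Prob[\hat N\in\mathcal E,\ r(\hat N)=r]\leq\frac{n^4}{q(\Orb(r))}\,\mathbb Q[M\in\mathcal E,\ r(M)=r].
\label{eq:orbit}
\end{equation}

\emph{Step 3: Unlikely orbits.} Call an orbit \emph{rare} if its $q$-probability is below $\e^{-\ln^8n}$. Summing \eqref{eq:orbit} over all $r$ whose orbit is not rare gives the main term of the lemma. It remains to show that whp the orbit of $r(\hat N)$ is not rare.

By \eqref{eq:clusterpath} and Lemma~\ref{lem:degrees}(a), we need only consider vectors $r$ with entries at most $\ln^6n$ whose cluster totals $m_k=\sum_{x\in\cV_k}r_x$ are within $K\sqrt{T\ln n}$ of $T\pi_k$. Under $q$ the cluster totals are independent Poisson variables with means $T\pi_k$. By Stirling's formula, they take any such values with probability at least $n^{-C}$. Given the totals, the row sums are uniform multinomial vectors, independent between clusters, both for $\hat N$ and under $q$. Hence $\Prob[r(\hat N)=r]\leq n^Cq(r)$ for these $r$.

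An orbit is determined by the number of times that each value occurs in each cluster. So at most $(n+1)^{K(\ln^6n+1)}=\e^{O(\ln^7n)}$ orbits are involved. The rare ones among them have total probability at most $n^C\e^{O(\ln^7n)-\ln^8n}=o(1)$. \qed

\section{Proofs of Section~\ref{sec:upper}}
\label{app:nb}

\subsection{Proof of Lemma~\ref{lem:nb}}

We follow the path count of \cite[Section~5]{BBK20}. The change is in the sum over labelings, where $Vf\leq f$ replaces a bound on the row sums of $V$.

Let $\ell=\lceil L\ln n\rceil$ with $L$ fixed, and let $\kappa=\sqrt d/C$. Then $\kappa\to\infty$ and $\kappa=n^{o(1)}$. Expanding the Frobenius norm gives
\begin{equation}
\E[\rho(B)^{2\ell}]\leq\E\bigl[\|B^\ell\|_{\mathrm F}^2\bigr]\leq2n\sum_{v_0,\ldots,v_{2\ell}}\Bigl|\E\Bigl[\prod_{i=1}^{2\ell}W_{v_{i-1}v_i}\Bigr]\Bigr|.
\label{eq:trace}
\end{equation}
The sum is over closed walks without loops that satisfy $v_{i-1}\neq v_{i+1}$ for all $0<i<2\ell$ with $i\neq\ell$. The factor $2n$ counts the first coordinate of the row index of $B^\ell$. Only walks that traverse each of their edges at least twice contribute.

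\emph{Counting shapes.} Let $\chi\leq\ell$ be the cycle rank of the graph formed by such a walk. Only $v_0$ and $v_\ell$ can have degree one in this graph. Mark these two vertices and all vertices of degree at least three. The marked vertices divide the graph into \emph{segments}, which are paths or cycles with unmarked interior vertices. Suppose that there are $s$ marked vertices. Then there are $s-1+\chi$ segments, and summing degrees gives $2(s-1+\chi)\geq3s-4$. So there are at most $2\chi+2$ marked vertices and at most $3\chi+1$ segments.

The walk cannot turn around at an unmarked vertex. It is therefore a sequence of $m\leq2\ell$ complete traversals of segments. Up to a relabeling of the vertices, it is determined by the endpoints and lengths of the segments and by the sequence of oriented traversals. For given $\chi$ and $m$, the number of such shapes is at most
\[
(3\chi+1)\bigl((2\chi+2)^2\ell\bigr)^{3\chi+1}(6\chi+2)^m=n^{o(1)(\chi+1)}(6\chi+2)^m,
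\]
uniformly in $\chi\leq\ell$.

\emph{The contribution of one shape.} An edge $uv$ that is traversed $i\geq2$ times contributes at most $V_{uv}\kappa^{2-i}$. Keeping the power of $\kappa$ for one edge of each segment, we see that a term in \eqref{eq:trace} is at most $\kappa^{6\chi+2-m}\prod V_{uv}$, where the product is over the distinct edges.

Choose a spanning tree, and bound $V_{uv}$ by $C/n$ on the $\chi$ remaining edges. The tree has at most $2\chi+2$ leaves. It can thus be built from $v_0$ by attaching at most $2\chi+2$ paths, one after another, each at one of its endpoints. We sum over the labels of these paths in reverse order. A path of length $i$ contributes at most
\[
\max_u(V^i\mathbf 1)_u\leq C\max_u(V^if)_u\leq C^2.
\]
There are $2n$ choices for $v_0$. So one shape contributes at most $2n\,(C/n)^\chi C^{4\chi+4}\kappa^{6\chi+2-m}$ to the sum in \eqref{eq:trace}.

\emph{Conclusion.} Combining the two estimates,
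\[
\E[\rho(B)^{2\ell}]\leq\sum_{\chi=0}^\ell\sum_{m=1}^{2\ell}n^{2-\chi+o(1)(\chi+1)}\Bigl(\frac{6\chi+2}\kappa\Bigr)^m.
\]
The last factor is at most $\exp(2\ell(6\chi+2)/\kappa)=n^{o(1)(\chi+1)}$, because $\kappa\to\infty$. Hence $\E[\rho(B)^{2\ell}]\leq n^{2+o(1)}$. By Markov's inequality,
\[
\Prob[\rho(B)>1+\eps]\leq n^{2+o(1)-2L\ln(1+\eps)},
\]
which tends to zero if $L>1/\ln(1+\eps)$. \qed

\end{document}
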